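\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{\mathbb Z} \def\bP{\mathbb P} \def\bE{\mathbb E}
\def\sU{\mathcal U} \def\sL{\mathcal L} \def\sF{\mathcal F}
\def\sG{\mathcal G} \def\sI{\mathcal I}
\def\lam{\lambda} \def\eps{\varepsilon} \def\es{\emptyset}
\DeclareMathOperator{\Capac}{Cap}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{\bf Sharp volume estimates for the uniform spanning forest in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_n$ be the volume of the intrinsic ball of radius $n$ about the origin in the
Uniform Spanning Forest of $\bZ^d$, $d\ge5$. We prove that $\bP(V_n\le\lam n^2)$ lies
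between $ce^{-C/\lam}$ and $Ce^{-c/\lam}$ whenever it is not zero. This replaces the
exponent $1/5$ of Barlow and J\'arai by the optimal exponent $1$. We also show that
their exponential bound on the upper tail has the right order, and deduce laws of the
iterated logarithm for the small and the large values of $V_n$.
\end{abstract}

\section{Introduction}

Choose a spanning tree of a large box in $\bZ^d$ uniformly at random. Pemantle
\cite{Pem} proved that, as the box grows, this tree converges in law to a random
subgraph $\sU$ of $\bZ^d$, the Uniform Spanning Forest (USF), which has infinitely many
components when $d\ge5$. Wilson's algorithm \cite{W,BLPS} constructs $\sU$ out of
Loop-Erased Random Walks (LERWs). A second construction, due to Hutchcroft \cite{H18},
uses Sznitman's random interlacements \cite{Sz}. We use both, and refer to \cite{LP}
for general background.

Let $d\ge5$, and let $V_n$ be the number of vertices joined to $0$ in $\sU$ by a path of
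at most $n$ steps. Following work of Barlow and Masson \cite{BM} in two dimensions,
Barlow and J\'arai \cite{BJ} proved that for all $n,k\ge1$ and $\lam>0$,
\begin{gather}
 \bE(V_n^k)\le C^kk!\,n^{2k},\qquad \bP(V_n\ge\lam n^2)\le Ce^{-c\lam},\label{e:BJup}\\
 \bP(V_n\le\lam n^2)\le C\exp(-c\lam^{-1/5}).\label{e:BJlow}
\end{gather}
Hutchcroft \cite{H20} extended quadratic volume growth to graphs satisfying a bubble
condition. Archer, Nachmias and Shalev \cite{ANS} obtained lower bounds on volumes in
spanning trees of finite high-dimensional graphs. To our knowledge \eqref{e:BJlow} has
remained the best bound on the lower tail; it is, for example, the one used in the recent
paper of Li, Liu and Peres \cite{LLP}.

Our main result, contained in Theorems \ref{T:main} and \ref{T:thin}, is that
\begin{equation}\label{e:main}
 c\exp(-C\lam^{-1})\le\bP(V_n\le\lam n^2)\le C\exp(-c\lam^{-1})
 \qquad\text{whenever }\lam n^2\ge n+1 .
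\end{equation}
Since $V_n\ge n+1$, this covers the whole lower tail. The upper bound also holds on every
bounded degree graph satisfying a bubble condition (Remark \ref{R:general}). In Theorem
\ref{T:fat} we complement \eqref{e:BJup} by showing that $\bP(V_n\ge\lam n^2)\ge
ce^{-C\lam}$ for large $n$ and $1\le\lam\le n^{1/30}$. In Theorem \ref{T:lil} we prove
that, for some constants $0<\gamma_\pm<\infty$,
\begin{equation}\label{e:lil}
 \liminf_{n\to\infty}\frac{V_n\log\log n}{n^2}=\gamma_-,\qquad
 \limsup_{n\to\infty}\frac{V_n}{n^2\log\log n}=\gamma_+\qquad\text{a.s.}
\end{equation}
Log-logarithmic volume fluctuations were found earlier for the incipient infinite cluster
on a tree \cite{BK}, for the continuum random tree \cite{Cr}, and for the uniform spanning
tree of $\bZ^2$ \cite{BCK}.

As in \cite{BJ}, we condition on the path from $0$ to infinity and count the vertices that
attach to it. In \cite{BJ} this is done independently in disjoint Euclidean shells. The path
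must then travel far enough to cross many shells, and this causes a loss in the exponent.
We avoid spatial decompositions. Instead we use the self-avoidance of the path to show that
it is easily hit by short random walks (Proposition \ref{P:hit}). We then estimate the
Laplace transform of the attached volume by running Wilson's algorithm from a sparse
random set of vertices (Proposition \ref{P:attach}).

\section{Notation}

We assume $d\ge5$ throughout. The trees of $\sU$ have one end \cite{BLPS}, so each vertex
is the start of a unique infinite self-avoiding path in $\sU$, called its \emph{ray}. We
orient edges along rays, and write $L=(L_0,L_1,\dots)$ for the ray of $0$.

\medbreak\noindent{\bf Notation for sets.}
Let $Q_n=[-n,n]^d\cap\bZ^d$. Let $B_\sU(x,n)$ be the closed ball in the graph metric of
$\sU$, so that $V_n=|B_\sU(0,n)|$. For a path $\omega$ we write $\len(\omega)$ for its
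number of steps, $\omega[i,j]$ for $(\omega_i,\dots,\omega_j)$, and $\sL\omega$ for its
chronological loop erasure. Paths are also regarded as sets of vertices. We put
$A_m=L[0,m-1]$.

\medbreak\noindent{\bf Notation for processes.}
Simple random walk from $x$ is denoted by $S^x$, or by $S$ under $\bP^x$; the default
starting point is $0$. It has filtration $(\sF_t)$, transition probabilities $p_t(x,y)$
and Green function $G(x,y)$. We use the standard bound \cite{LL}
\begin{equation}\label{e:hk}
 p_t(x,y)\le C(t+1)^{-5/2}.
\end{equation}
Let $T_A$ and $T_A^+$ be the first times $t\ge0$ and $t\ge1$ at which the walk is in $A$.
Set
\[
 h^r_A(x)=\bP^x(T_A\le r),\qquad e^r_A(x)=\bP^x(T^+_A>r),
\]
and let $h_A$, $e_A$ be their limits as $r\to\infty$. For a finite subset $A$ of a possibly
infinite set $K$, define
\begin{align*}
 H_r(A,K)&=\sum_{x}\bP^x(T_K\le r,\ S_{T_K}\in A)=\sum_{t=0}^r\sum_{z\in A}e^t_K(z),\\
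 \Capac(A,K)&=\sum_{z\in A}e_K(z)=\lim_{r\to\infty}\frac{H_r(A,K)}{r+1}.
\end{align*}
The first line uses time reversal, which gives $\sum_x\bP^x(T_K=t,S_t=z)=e^t_K(z)$ for
$z\in K$. We abbreviate $H_r(A)=H_r(A,A)$ and $\Capac(A)=\Capac(A,A)$. The latter is the
usual capacity; it is increasing in $A$ and at most $|A|$.

\medbreak\noindent{\bf Wilson's algorithm.}
We recall its formulation by cycle popping \cite{W,BLPS,LP}. Put at each vertex an
independent stack of i.i.d.\ arrows to uniformly chosen neighbours. Let $X^x$ start at $x$
and, on its $i$th visit to a vertex, follow the $i$th arrow there. Each $X^x$ is a simple
random walk. For $K\subset\bZ^d$, the paths $\sL X^x[0,T_K]$, $x\in\bZ^d$, form a forest
$\sU^K$ rooted at $K$ and infinity. The joint law of the paths from $x_1,\dots,x_k$ is
obtained by running independent walks from these vertices in turn, stopping each when it
meets $K$ or an earlier path, and erasing loops. We may take $L=\sL S$ and
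$\sU=L\cup\sU^L$, with stacks independent of $S$.

\medbreak\noindent{\bf A note on constants.}
The letters $c,C$ stand for positive finite numbers depending only on $d$, not necessarily
the same at each appearance. The following constants are fixed:
\[
 b=\sum_{t\ge0}(t+1)p_t(0,0),\qquad \kappa=\lceil 2b\rceil,\qquad
 \eps=\frac1{8\kappa},\qquad a=\frac{\eps^2}2,\qquad \beta=\frac a{32\kappa}.
\]

\section{Properties of the LERW}

The main estimate of this section is Proposition \ref{P:hit}. We begin with three
elementary lemmas. The first, which bounds the erased loops uniformly in the loop erasure,
is essentially contained in \cite[Section 5]{H20}.

\begin{lemma}\label{L:loops}
Let $K\subset\bZ^d$, possibly empty, and $\eta=\sL S^x[0,T_K]$. Let $\sigma_i$ be the time
of the last visit of $S^x[0,T_K]$ to $\eta_i$. For $1\le m\le\len(\eta)+1$,
\[
 \bE(\sigma_{m-1}\mid\eta)\le bm,\qquad
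 \bP(\sigma_{m-1}\ge\kappa m\mid\eta)\le\min\{1/2,\,Cm^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
The walk is recovered from $\eta$ by inserting at each $\eta_i\notin K$ a loop that avoids
$K\cup\eta[0,i-1]$. The probability of a path factorizes over this decomposition. So given
$\eta$ the loops are independent, and an admissible loop $\omega$ has probability
proportional to $(2d)^{-\len(\omega)}$. The normalizing constant is at least $1$, since the
trivial loop is admissible. Thus, with $\sigma_{-1}=-1$, the increments
$\delta_i=\sigma_i-\sigma_{i-1}$ are conditionally independent, and
$\bP(\delta_i=t+1\mid\eta)\le p_t(0,0)$. This gives the first inequality, and Markov's
inequality gives the bound $1/2$.

By \eqref{e:hk}, $\bP(\delta_i>m\mid\eta)\le Cm^{-3/2}$ and
$\bE((\delta_i\wedge m)^2\mid\eta)\le Cm^{1/2}$. The remaining bound follows from a union
bound and Chebyshev's inequality for $\sum_{i<m}(\delta_i\wedge m)$.
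\end{proof}

From now on $\sigma_i$ refers to $L=\sL S$. For every event $F$ determined by $L$, Lemma
\ref{L:loops} gives
\begin{equation}\label{e:transfer}
 \bP(F)\le2\,\bP(F,\ \sigma_{m-1}<\kappa m).
\end{equation}
This will let us prove exponential bounds for $L$, although $\sigma_{m-1}$ has a heavy tail.

\begin{lemma}\label{L:exp}
(a) Let $r\ge1$ and let $I$ be a finite set of times. Suppose that for $t\in I$ the variable
$Y_t\ge0$ is $\sF_{t+r}$-measurable and $\bE(Y_t\mid\sF_t)\le1$. Then
$\bE\prod_{t\in I}Y_t^{1/r}\le1$.\\
(b) If $f\ge0$ and $\sup_x\bE^x\sum_tf(S_t)\le M$, then
$\bP^x(\sum_tf(S_t)\ge u)\le2e^{-u/2M}$ for all $x,u$.
\end{lemma}

\begin{proof}
(a) By successive conditioning, the product of the $Y_t$ over one residue class modulo $r$
has mean at most $1$. Apply H\"older's inequality to the $r$ classes.

(b) This is Khas'minskii's lemma. By the Markov property the $k$th moment of the sum is at
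most $k!M^k$, so $\bE^x\exp(\sum_tf(S_t)/2M)\le2$.
\end{proof}

Part (a) of the next lemma is a finite-time form of a known decomposition of capacity; see
\cite{Mar} for its use in the study of the LERW.

\begin{lemma}\label{L:pot}
(a) If $z_1,\dots,z_m$ are distinct and $K_i=\{z_1,\dots,z_i\}$, then
\[
 H_r(K_m)\ge(r+1)\sum_{i}e^r_{K_i}(z_i)^2,\qquad \Capac(K_m)\ge\sum_ie_{K_i}(z_i)^2 .
\]
(b) Let $A\subset K\subset K'$ and $A\subset A'\subset K'$, with $A'$ finite. Put
$D=K'\setminus(K\cup A')$. Then
\begin{align*}
 H_r(A',K')&\ge H_r(A,K)-(r+1)\sum_{y\in D}h^r_A(y),\\
 \Capac(A',K')&\ge\Capac(A,K)-\sum_{y\in D}h_A(y).
\end{align*}
(c) If $A$ and $K$ are finite and disjoint, then
\[
 \Capac(A\cup K)-\Capac(K)\ge\Capac(A)-2\sum_{y\in K}h_A(y).
\]
(d) For all $x$ and all finite $A$, $\ \sum_{z\in A}\sum_yG(x,y)G(y,z)\le C|A|^{4/5}$.
\end{lemma}

\begin{proof}
In (a) and (b) the second inequality follows from the first on dividing by $r+1$ and
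letting $r\to\infty$. We measure paths of $r$ steps by $\sum_x\bP^x$.

(a) Classify the paths hitting $K_m$ by the least $i$ such that $z_i$ is visited, and by the
time $t$ of the first visit to $z_i$. Reversing the first $t$ steps shows that the class
$(i,t)$ has measure $e^t_{K_i}(z_i)\,\bP^{z_i}(T_{K_{i-1}}>r-t)\ge e^r_{K_i}(z_i)^2$.

(b) A path counted by $H_r(A,K)$ but not by $H_r(A',K')$ visits some $y\in D$ at a time
$t\le r$, and then hits $A$ within $r$ steps. For given $y,t$ such paths have measure at
most $\sum_xp_t(x,y)h^r_A(y)=h^r_A(y)$.

(c) The left side equals $\Capac(A,A\cup K)-\sum_{y\in K}(e_K(y)-e_{A\cup K}(y))$. Apply (b)
to the first term, and use $e_K(y)-e_{A\cup K}(y)\le h_A(y)$.

(d) The sum equals $\sum_t(t+1)\bP^x(S_t\in A)$. Bound the probability by $1$ when
$t\le|A|^{2/5}$, and by $C|A|(t+1)^{-5/2}$ otherwise.
\end{proof}

We now show that $L$ is rarely trapped by its own past. The reason is that the walk
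generating $L$ would have to escape from each such trap.

\begin{lemma}\label{L:escape}
For $m,r\ge1$, let $F_{m,r}$ be the event that $e^r_{L[0,i]}(L_i)<\eps$ for at least $m/2$
indices $0\le i<m$. Then $\bP(F_{m,r})\le2e^{-m/4r}$.
\end{lemma}

\begin{proof}
Let $I_t$ be the indicator of the event
\[
 \big\{e^r_{\sL S[0,t]}(S_t)<\eps,\quad S[t+1,t+r]\cap\sL S[0,t]=\es\big\}.
\]
It is $\sF_{t+r}$-measurable, and $\bE(I_t\mid\sF_t)\le\eps$ by the Markov property. So Lemma
\ref{L:exp}(a) applies to $Y_t=\exp(I_t-2\eps)$, and gives
$\bE\exp(r^{-1}\sum_{t<\kappa m}I_t)\le e^{m/4r}$. Hence
\[
 \bP\Big(\sum_{t<\kappa m}I_t\ge m/2\Big)\le e^{-m/4r}.
\]
We have $\sL S[0,\sigma_i]=L[0,i]$, and $S$ does not visit this set after time $\sigma_i$.
Therefore $\sum_{t<\kappa m}I_t\ge m/2$ on $F_{m,r}\cap\{\sigma_{m-1}<\kappa m\}$. Now use
\eqref{e:transfer}.
\end{proof}

\begin{proposition}\label{P:hit}
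For all $m,r\ge1$,
\[
 \bP\big(H_r(A_{\kappa m},L)<\tfrac12am(r+1)\big)\le4e^{-am/2r}.
\]
\end{proposition}

\begin{proof}
Outside $F_{m,r}$, Lemma \ref{L:pot}(a) gives $H_r(A_m)\ge am(r+1)$. By Lemma \ref{L:pot}(b),
\[
 H_r(A_{\kappa m},L)\ge H_r(A_m)-(r+1)R,\qquad\text{where } R=\sum_{i\ge\kappa m}h^r_{A_m}(L_i).
\]
By Lemma \ref{L:escape} it is therefore enough to show that $\bP(R\ge u)\le2e^{-u/r}$ for
$u>0$, and take $u=am/2$.

Let $A'$ consist of the first $m$ vertices of $\sL S[0,\kappa m]$, or of all of them if there
are fewer. This set is $\sF_{\kappa m}$-measurable. Since $e^h(1-h)\le1$, Lemma \ref{L:exp}(a)
applies to
\[
 Y_t=\exp\big(h^r_{A'}(S_t)\big)\,1\{S[t,t+r]\cap A'=\es\},\qquad t\ge\kappa m .
\]
Put $R'=\sum_{t\ge\kappa m}h^r_{A'}(S_t)$. By monotone convergence,
\[
 \bE\big(e^{R'/r};\ S[\kappa m,\infty)\cap A'=\es\big)\le1 .
\]
On $\{\sigma_{m-1}<\kappa m\}$ we have $A'=A_m$ and $S[\kappa m,\infty)\cap A'=\es$. On this
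event also $R\le R'$, because $L_i=S_{\sigma_i}$ and the times $\sigma_i\ge i$ are distinct.
So $\bP(R\ge u,\ \sigma_{m-1}<\kappa m)\le e^{-u/r}$, and \eqref{e:transfer} completes the proof.
\end{proof}

The following estimates for walks of infinite duration are needed only in Section
\ref{sec:sharp}.

\begin{lemma}\label{L:cap}
For all $m\ge1$, all $x$, and all sets $A$ with $|A|\le m$,
\begin{align}
 \bP\big(\Capac(A_m)<am/4\big)&\le Ce^{-cm^{1/3}},\label{e:cap1}\\
 \bP^x\Big(\sum_{t\ge0}h_A(S_t)\ge am/32\Big)&\le Ce^{-cm^{1/5}},\label{e:cap2}\\
 \bP\Big(\sum_{i\ge\kappa m}h_{A_m}(L_i)\ge am/32\Big)&\le Ce^{-cm^{1/5}}.\label{e:cap3}
\end{align}
Moreover, for all $u\ge1$,
\begin{equation}\label{e:cap4}
 \bP\big(\Capac(\sL S[0,u]\setminus\{S_u\})<4\beta u\big)\le Cu^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $|A|\le m$ then $e^r_A-e_A\le Cmr^{-3/2}$ by \eqref{e:hk}. This is at most $\eps/2$ when
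$r=\lceil C'm^{2/3}\rceil$ with $C'$ large. For this $r$, Lemma \ref{L:pot}(a) gives
$\Capac(A_m)\ge\eps^2m/8=am/4$ outside $F_{m,r}$, which proves \eqref{e:cap1}.

Since $h_A(y)\le\sum_{z\in A}G(y,z)$, Lemmas \ref{L:pot}(d) and \ref{L:exp}(b) give
\eqref{e:cap2}. For \eqref{e:cap3}, use \eqref{e:transfer} as in the previous proof, and apply
\eqref{e:cap2} to the set $A'$ and the walk after time $\kappa m$.

For \eqref{e:cap4} we may assume $u\ge\kappa$. Let $m=\lfloor u/\kappa\rfloor$, so that
$am/4\ge4\beta u$. If $\sigma_{m-1}<\kappa m$ then $A_m\subset\sL S[0,u]\setminus\{S_u\}$.
Now use \eqref{e:cap1} and the last bound of Lemma \ref{L:loops}.
\end{proof}

\section{Lower bound on $|B_\sU(0,n)|$}

\begin{theorem}\label{T:main}
For all $n\ge1$ and $\lam>0$,
\[
 \bP\big(|B_\sU(0,n)|\le\lam n^2\big)\le C\exp(-c\lam^{-1}).
\]
\end{theorem}

The proof combines Proposition \ref{P:hit} with the following inequality, which needs no
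assumption on the shape of the sets involved.

\begin{proposition}\label{P:attach}
Let $A\subset K\subset\bZ^d$ with $A$ finite, let $r\ge1$, and put $H=H_r(A,K)$. Let $V$ be the
number of vertices whose path in $\sU^K$ ends in $A$ and has at most $r$ steps. Then
\[
 \bP(V\le H/24)\le2\exp\Big(-\frac{H}{768(r+1)^2}\Big).
\]
\end{proposition}

\begin{proof}
Write $\rho=r+1$, $\theta=1/(64\rho^2)$ and $s=1/(4\rho^2)$.

\smallskip\emph{Step 1: killing.}
Redirect each arrow in the stacks to a cemetery vertex, independently with probability
$1/\rho$. The new stacks define the forest, rooted at $K$ and the cemetery, that Wilson's
algorithm associates with the killed walk. Let $\hat{\mathcal V}$ be the set of vertices whose
path in this forest ends in $A$ and has at most $r$ steps. If the walk from $x$ along the new
stacks reaches $K$, it coincides with $X^x[0,T_K]$. Hence $|\hat{\mathcal V}|\le V$.

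A killed walk is a simple random walk observed at times $0\le t<\zeta$, where $\zeta$ is
independent of the walk and $\bP(\zeta>t)=(1-1/\rho)^t$. We have $\bP(\zeta>r)\ge1/3$. Since
$(\zeta-1)/\rho$ is stochastically dominated by a standard exponential variable,
\begin{equation}\label{e:zeta}
 \bE(\zeta e^{\zeta/4\rho})\le4\rho\,\bE(e^{\zeta/2\rho})\le16\rho .
\end{equation}

\emph{Step 2: sampling.}
Let $x_1,\dots,x_N$ be the vertices within lattice distance $r$ of $A$. Select each
independently with probability $\theta$, and let $\xi_j$ be the indicator that $x_j$ is
selected. Then
\[
 \bE(1-\theta)^V\le\bP(\text{no selected vertex lies in }\hat{\mathcal V}).
\]
To estimate this probability, we generate the paths from the selected vertices in order by
Wilson's algorithm, using independent killed walks $(S^{x_j}_t,\,t<\zeta_j)$. Let $R_j$ be the
union of the full ranges $S^{x_i}[0,\zeta_i-1]$ over $i\le j$ with $\xi_i=1$. Call $j$ a
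\emph{success} if $\xi_j=1$ and the walk $S^{x_j}$ satisfies
\[
 T_K\le r<\zeta_j,\qquad S^{x_j}_{T_K}\in A,\qquad S^{x_j}[0,T_K]\cap R_{j-1}=\es .
\]
In that case $x_j\in\hat{\mathcal V}$. Let $\pi_j$ be the conditional probability that $j$ is a
success, given $(\xi_i,S^{x_i},\zeta_i)_{i<j}$. Since $e^{\pi}(1-\pi)\le1$, successive
conditioning gives
\begin{equation}\label{e:hazard}
 \bE\big(e^{\pi_1+\dots+\pi_N};\ \text{there is no success}\big)\le1 .
\end{equation}

Define a measure on finite paths, of total mass $H$, by
\[
 \mu=\sum_x\bP^x\big(S[0,T_K]\in\cdot\,,\ T_K\le r,\ S_{T_K}\in A\big).
\]
Let $w(y)$ be the $\mu$-measure of the paths that visit $y$. Then
\begin{equation}\label{e:w}
 w(y)\le\sum_{t=0}^r\sum_xp_t(x,y)=\rho,\qquad \sum_yw(y)\le\rho H .
\end{equation}
Put $\phi_j=\sum_{t<\zeta_j}w(S^{x_j}_t)$ and $\Phi=\sum_j\xi_j\phi_j$. As $R_{j-1}\subset R_N$,
\[
 \sum_j\pi_j\ge\frac\theta3\,\mu(\text{paths avoiding }R_N)\ge\frac\theta3(H-\Phi).
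\]
Together with \eqref{e:hazard} this yields
\begin{equation}\label{e:laplace}
 \bE(1-\theta)^V\le e^{-\theta H/6}+\bP(\Phi\ge H/2).
\end{equation}

\emph{Step 3: the tail of $\Phi$.}
By \eqref{e:w}, $e^{s\phi_j}-1\le s\phi_je^{s\phi_j}\le s\phi_je^{\zeta_j/4\rho}$. Also
$\sum_x\bE^xw(S_t)=\sum_yw(y)\le\rho H$ for every $t$. Conditioning on the lifetime and using
\eqref{e:zeta}, we get
\[
 \sum_j\bE(e^{s\phi_j}-1)\le s\rho H\,\bE(\zeta e^{\zeta/4\rho})\le16s\rho^2H .
\]
The terms of $\Phi$ are independent, so
\[
 \bE e^{s\Phi}=\prod_j\big(1+\theta\,\bE(e^{s\phi_j}-1)\big)\le\exp(16\theta s\rho^2H)=e^{sH/4}.
\]
Thus $\bP(\Phi\ge H/2)\le e^{-sH/4}\le e^{-\theta H/6}$. Finally, \eqref{e:laplace} and
$(1-\theta)^{-1}\le e^{2\theta}$ give
\[
 \bP(V\le H/24)\le e^{\theta H/12}\,\bE(1-\theta)^V\le2e^{-\theta H/12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $V_n\ge n+1$, we may assume that $1/n<\lam\le\lam_0$ for a small constant $\lam_0$. Set
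\[
 m=\lfloor n/2\kappa\rfloor,\qquad r=\lceil200\kappa a^{-1}\lam n\rceil .
\]
If $\lam_0$ is small enough, then $m\ge n/4\kappa$, $r\le n/2$ and $m/r\ge c/\lam$.

Condition on $L$, and apply Proposition \ref{P:attach} with $K=L$ and $A=A_{\kappa m}$. Since
$\kappa m+r\le n$, we have $V\le V_n$. If $H\ge am(r+1)/2$, then $H/24\ge\lam n^2$, and so
$\bP(V_n\le\lam n^2\mid L)\le2e^{-cm/r}$. By Proposition \ref{P:hit},
\[
 \bP(V_n\le\lam n^2)\le4e^{-am/2r}+2e^{-cm/r}\le Ce^{-c/\lam}.\qedhere
\]
\end{proof}

\begin{remark}\label{R:general}
Theorem \ref{T:main} holds at every vertex for the wired USF of any infinite connected graph
with degrees at most $\Delta$ and
\[
 b_*=\sup_x\sum_t(t+1)p_t(x,x)=\sup_x\sum_yG(x,y)G(y,x)<\infty ,
\]
with constants depending only on $\Delta$ and $b_*$. Indeed, let the walk cross each incident
edge with probability $1/\Delta$, and stay put otherwise. This makes $p_t$ symmetric, does not
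change the law of loop erasures, and multiplies $b_*$ by at most $\Delta^2$. Take
$b=\Delta^2b_*$, and let $L$ be the first path in Wilson's algorithm. The proofs of
\eqref{e:transfer}, Lemma \ref{L:pot}(a,b), Lemma \ref{L:escape} and Propositions \ref{P:hit}
and \ref{P:attach} use only the symmetry of $p_t$ and the bound $\sum_t(t+1)p_t(x,x)\le b$.
\end{remark}

\section{Lower bounds on tail probabilities}\label{sec:sharp}

We now show that the exponents in Theorem \ref{T:main} and in \eqref{e:BJup} cannot be
improved. For use in Section \ref{sec:lil} we prove conditional versions of these statements.
Call an event $F$ \emph{$(n,p)$-attainable} if
\[
 \bP\big(F\mid L[0,n]\big)\ge p\,g
\]
for some function $g$ of $L[0,n]$ with $0\le g\le1$ and $\bE g\ge1/2$. This implies
$\bP(F)\ge p/2$.

\subsection{Small balls}

\begin{theorem}\label{T:thin}
If $n\ge1$ and $\lam n^2\ge n+1$, then
\[
 \bP\big(|B_\sU(0,n)|\le\lam n^2\big)\ge c\exp(-C\lam^{-1}).
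\]
There is a constant $C_0$ such that this event is $(n,\frac12e^{-C/\lam})$-attainable when
$\lam\ge C_0/n$.
\end{theorem}

We use Hutchcroft's construction of the USF \cite[Theorem 1.1]{H18}. The interlacement process
is a Poisson process of doubly infinite trajectories carrying real labels. For finite $K$, the
number of trajectories that meet $K$ and have labels in an interval of length $\nu$ has mean
$\nu\Capac(K)$. Fix $\nu$. For each vertex $x$, take the trajectory through $x$ with the least
label greater than $\nu$, and draw an edge from $x$ to the vertex from which that trajectory
first enters $x$. The theorem states that these edges have the law of the oriented USF.

Fix $0<\nu\le1$. Let $\sU$ be the forest built from labels greater than $\nu$, and $\sU^*$ the
one built from labels greater than $0$. Let $\sI$ be the set of vertices visited by
trajectories with labels in $(0,\nu]$. Then $\sI$ is independent of $\sU$. A vertex outside
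$\sI$ has the same outgoing edge in both forests, and the outgoing edge in $\sU^*$ of a vertex
of $\sI$ ends in $\sI$. The idea of using $\sI$ to prune a tree is from \cite{H18,H20}. We apply
it while conditioning $\sI$ to miss the start of the ray.

Let $\alpha=L[0,n]$, where $L$ is the ray of $0$ in $\sU$. For $x\in B_\sU(0,n)$, let
$\gamma_x$ be the set of vertices of the ray of $x$ that are not on $L$. Put
\[
 Z=\sum_{x\in B_\sU(0,n)}\exp\big(-\nu[\Capac(\alpha\cup\gamma_x)-\Capac(\alpha)]\big).
\]

\begin{lemma}\label{L:Z}
There is a constant $C_1$ such that $\bE Z\le C_1n/\nu$ for all $n\ge1$ and $0<\nu\le1$.
\end{lemma}

\begin{proof}
Let $Z_s$ be the contribution of the vertices $x$ with $|\gamma_x|=s$. It is enough to prove
\begin{equation}\label{e:Zs}
 \bE Z_s\le Cn\big(e^{-c\nu s}+e^{-cs^{1/5}}\big),\qquad s\ge0 .
\end{equation}
If $s\ge\kappa$, put $m=\lfloor s/\kappa\rfloor$ and define, for $W\subset\bZ^d$,
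\[
 f(W)=\exp\Big(-\nu\Big[\Capac(A_m)-2\sum_{i\ge s}h_{A_m}(L_i)-2\sum_{z\in W}h_{A_m}(z)\Big]_+\Big).
\]
If $s<\kappa$, put $f=1$. In both cases $f\le1$ and $f$ is increasing in $W$.

In the expectation of the term indexed by $x$, translate the forest by $y=-x$. After the
translation, the ray of $y$ first meets $L$ at $L_s$, and its portion $\eta^y$ up to that
vertex has at most $n$ steps. The set $\gamma_x$ becomes $A_s$, and $\alpha$ becomes a finite
subset of $\eta^y\cup L[s,\infty)$, which is disjoint from $A_s$. Monotonicity of capacity and
Lemma \ref{L:pot}(c) give
\[
 \bE Z_s\le\sum_y\bE\big(f(\eta^y);\ \eta^y\text{ ends at }L_s,\ \len(\eta^y)\le n\big).
\]
Given $L$, we may take $\eta^y=\sL S^y[0,T_L]$ for an independent walk $S^y$. By Lemma
\ref{L:loops}, on the event displayed we have $\bP(T_L<\kappa(n+1)\mid L,\eta^y)\ge1/2$. Hence
\[
 \bE Z_s\le2\sum_{u<\kappa(n+1)}\sum_y\bE\big(f(S^y[0,u]);\ S^y_u=L_s\big)
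 \le2\kappa(n+1)\,\bE f(Y[0,\infty)).
\]
Here $Y$ is, given $L$, a simple random walk from $L_s$, and the last step is time reversal.
This proves \eqref{e:Zs} for $s<\kappa$. For $s\ge\kappa$, by \eqref{e:cap1}--\eqref{e:cap3},
the bracket in $f(Y[0,\infty))$ is at least $am/8$ outside an event of probability
$Ce^{-cm^{1/5}}$. So \eqref{e:Zs} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thin}]
Let $C_0=4C_1$. First suppose that $\lam\ge C_0/n$, and take $\nu=C_0/(\lam n)$. Given $\sU$,
the event $F=\{\sI\cap\alpha=\es\}$ has probability $e^{-\nu\Capac(\alpha)}\ge e^{-2C_0/\lam}$.

On $F$ the ray of $0$ in $\sU^*$ begins with $\alpha$. If $x\in B_{\sU^*}(0,n)$, then the ray of
$x$ in $\sU^*$ meets $\alpha$. It does not visit $\sI$ before doing so, since it could not leave
$\sI$ again. This part of the ray is therefore the same in $\sU$. Consequently
$x\in B_\sU(0,n)$ and $\gamma_x\cap\sI=\es$. Given $\sU$ and $F$, the last event has probability
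$\exp(-\nu[\Capac(\alpha\cup\gamma_x)-\Capac(\alpha)])$, so
\[
 \bE\big(|B_{\sU^*}(0,n)|\;\big|\;\sU,F\big)\le Z .
\]
Since $\sU^*$ and $\sU$ have the same law, Markov's inequality gives, for every path $\omega$,
\[
 \bP\big(V_n\le\lam n^2,\ L[0,n]=\omega\big)\ge
 \tfrac12e^{-2C_0/\lam}\,\bP\big(Z\le\lam n^2/2,\ L[0,n]=\omega\big).
\]
By Lemma \ref{L:Z}, $\bE Z\le\lam n^2/4$. So $g=\bP(Z\le\lam n^2/2\mid L[0,n])$ has mean at
least $1/2$, and attainability follows.

If $\lam<C_0/n$, it suffices to prove that $\bP(V_n=n+1)\ge e^{-Cn}$. A given tree in $\bZ^d$
with $k$ edges is contained in $\sU$ with probability at least $(2d)^{-k}$. To see this, run
Wilson's algorithm in a large box, rooted at a vertex of the tree, and require each further
vertex of the tree in turn to step to its parent.

Now take a spanning tree of the connected set obtained from $[-1,n]\times[-1,1]^{d-1}$ by
deleting the points $(i,0,\dots,0)$, $0\le i<n$. Add to it the straight segment from $0$ to
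$(n,0,\dots,0)$. The result is a tree with at most $Cn$ edges. If $\sU$ contains it, then $\sU$
has no other edge at the deleted points, since such an edge would close a cycle. Hence
$V_n=n+1$.
\end{proof}

\subsection{Large balls}

\begin{theorem}\label{T:fat}
For all large $n$ and all $1\le\lam\le n^{1/30}$, the event $\{V_n\ge\lam n^2\}$ is
$(n,e^{-C\lam})$-attainable. In particular, it has probability at least $\frac12e^{-C\lam}$.
\end{theorem}

We bound moments from below by attaching one branch at a time. Liu \cite{Liu} uses this
procedure for moments of fixed order in $d=4$. We need the order to grow with $n$, and for
this we arrange the branches in generations of geometrically increasing size and length.

\begin{lemma}\label{L:moment}
Let $n$ be large, $J\ge1$, and $k=2^{J+1}-2\le n^{1/25}$. With probability at least $3/4$,
\[
 \bE(V_n^k\mid L)\ge(ckn^2)^k .
\]
\end{lemma}

\begin{proof}
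Let $r_j=\lfloor2^{j-J-1}n\rfloor$ for $0\le j\le J$, and $\ell=n^{9/10}$. Then
$\sum_jr_j\le n$, and $k\ell\le\beta r_0$ for large $n$. Let $m=\lfloor r_0/\kappa\rfloor$ and
$\Gamma_0=A_{\kappa m}$. Define the symmetric function
$\psi(z,y)=\sum_{u=0}^n\bE^zG(S_u,y)$. We claim that, with probability at least $3/4$,
\begin{equation}\label{e:goodL}
 \Capac(\Gamma_0,L)\ge2\beta r_0\qquad\text{and}\qquad
 \max_{z\in Q_n}\sum_{y\in L}\psi(z,y)\le n^{4/5}.
\end{equation}
The first inequality holds with probability tending to $1$ by Lemma \ref{L:pot}(b),
\eqref{e:cap1} and \eqref{e:cap3}, since $am/8\ge2\beta r_0$. For the second, \eqref{e:hk} gives
\[
 \bE^x\sum_t\psi(z,S_t)=\sum_{u=0}^n\sum_{t\ge0}(t+1)p_{u+t}(x,z)\le Cn^{1/2},
\]
and we apply Lemma \ref{L:exp}(b) and a union bound over $z$. From now on fix $L$ satisfying
\eqref{e:goodL}.

We compute $\bE(V_n^k\mid L)=\sum_{x_1,\dots,x_k}\bP(x_1,\dots,x_k\in B_\sU(0,n)\mid L)$ by
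Wilson's algorithm. Divide the $k$ steps into consecutive generations $j=1,\dots,J$, with $2^j$
steps in generation $j$. Let $\Gamma_j$ be the set of vertices added in generation $j$.

Consider a step of generation $j$, and let $K\supset L$ be the set of vertices present before
it. Give a path $\omega$ of $u$ steps, with any starting point, the weight $(2d)^{-u}$, and put
$\eta=\sL\omega\setminus\{\omega_u\}$. Call $\omega$ \emph{good} if
\begin{itemize}
\item[(i)] $r_j/2<u\le r_j$, the path first hits $K$ at time $u$, and $\omega_u\in\Gamma_{j-1}$;
\item[(ii)] $\Capac(\eta)\ge2\beta r_j$;
\item[(iii)] $\sum_{x\in\eta}\sum_{y\in K}G(x,y)\le\ell$.
\end{itemize}
As long as the walks follow good paths, all added vertices lie in $B_\sU(0,n)\subset Q_n$. So
$\bE(V_n^k\mid L)$ is at least the sum, over sequences of $k$ good paths, of the product of
their weights.

Suppose that the paths before the current step were good. Consider a set $\eta$ added in a
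step of generation $j-1\ge1$. By (ii), (iii) and Lemma \ref{L:pot}(b), the value of
$\Capac(\eta,\cdot)$ just after that step was at least $2\beta r_{j-1}-\ell$. A later step,
adding $\eta'$, reduces this value by at most $\sum_{y\in\eta'}h_\eta(y)$, which is at most
$\ell$ by (iii) for $\eta'$. Thus
$\Capac(\eta,K)\ge2\beta r_{j-1}-k\ell\ge\beta r_{j-1}$. When $j=1$ the same holds for
$\Gamma_0$, by \eqref{e:goodL}. Summing over the generation,
\[
 \Capac(\Gamma_{j-1},K)\ge\beta2^{j-1}r_{j-1},\qquad |\Gamma_{j-1}|\le2^{j-1}r_{j-1}.
\]

Fix $u\in(r_j/2,r_j]$. The paths of $u$ steps satisfying (i) have total weight
\[
 \sum_{z\in\Gamma_{j-1}}e^u_K(z)\ge\beta2^{j-1}r_{j-1}.
\]
Among all paths of $u$ steps ending at a given $z\in\Gamma_{j-1}$, those violating (ii) have
weight at most $Cu^{-1/2}$, by \eqref{e:cap4} and translation invariance. By time reversal and
Markov's inequality, those violating (iii) have weight at most
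\[
 \ell^{-1}\sum_{y\in K}\psi(z,y)\le C\ell^{-1}(kn)^{4/5}.
\]
Here we used \eqref{e:goodL} for $L$, and Lemma \ref{L:pot}(d) for the at most $kn$ vertices of
$K\setminus L$. For large $n$ both weights are below $\beta/4$. Summing over $u$, the good paths
at this step have total weight at least
\[
 \frac{r_j}2\cdot\frac\beta2\,2^{j-1}r_{j-1}\ge c\,8^{j-J}kn^2 .
\]
Multiply these bounds over all steps, and use $\sum_{j=1}^J(J-j)2^j\le2^{J+1}\le2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fat}]
Let $c_1$ be the constant of Lemma \ref{L:moment}. Take the least $J\ge1$ for which
$k=2^{J+1}-2$ satisfies $c_1k/2\ge\lam$. Then $k\le C\lam\le n^{1/25}$ for large $n$. By
\eqref{e:BJup} and Markov's inequality, $\bE(V_n^{2k}\mid L)\le(Ckn^2)^{2k}$ with probability at
least $3/4$. So this bound and that of Lemma \ref{L:moment} both hold on an event $F$,
determined by $L$, with $\bP(F)\ge1/2$. On $F$ the Paley--Zygmund inequality gives
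\[
 \bP\big(V_n\ge c_1kn^2/2\mid L\big)\ge\frac{\bE(V_n^k\mid L)^2}{4\,\bE(V_n^{2k}\mid L)}\ge e^{-Ck}.
\]
Take $g=\bP(F\mid L[0,n])$.
\end{proof}

\section{Fluctuations of $|B_\sU(0,n)|$}\label{sec:lil}

\begin{theorem}\label{T:lil}
There exist $\gamma_-,\gamma_+\in(0,\infty)$, depending only on $d$, such that \eqref{e:lil}
holds.
\end{theorem}

We first approximate the volumes at widely separated scales by quantities that use disjoint
sets of stacks. Construct $\sU$ from $L=\sL S$ and independent stacks. For $j\ge1$ let
\[
 n_j=2^{j^2},\qquad R_j=2^{j(j+1)/2},\qquad D_j=Q_{R_j}\setminus Q_{R_{j-1}},
\]
where $R_0=1$. Thus $R_{j-1}^2=2^{-j}n_j$ and $R_j^2=2^jn_j=2^{-j-1}n_{j+1}$. Let $W_j$ be the
number of $x$ for which $X^x$ first hits $L[0,n_{j+1}]$ at a finite time $T$, at a vertex $L_i$,
and
\[
 X^x[0,T]\subset D_j,\qquad i+\len(\sL X^x[0,T])\le n_j .
\]
This is a function of $L[0,n_{j+1}]$ and the stacks in $D_j$.

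\begin{lemma}\label{L:local}
The event $\mathcal B_j=\{|V_{n_j}-W_j|>n_j^2/j\}$ has probability at most $Cj2^{-j/4}$.
\end{lemma}

\begin{proof}
Write $n=n_j$ and $N=\lceil2^{j/4}\rceil n$. We use the standard estimates, for $R,t\ge1$,
\[
 \bP\big(S[0,t]\not\subset Q_R\big)\le Ct/R^2,\qquad
 \bP\big(S[t,\infty)\cap Q_R\ne\es\big)\le C(R^2/t)^{3/2}.
\]
Let $F$ be the event that $\sigma_n\le N$ and $S[n_{j+1},\infty)\cap Q_{R_j}=\es$. By Lemma
\ref{L:loops} and the second estimate, $\bP(F^c)\le C2^{-j/4}$. On $F$ we have
$L\cap D_j\subset L[0,n_{j+1}]$, so $W_j$ counts exactly those $x\in B_\sU(0,n)$ with
$X^x[0,T_L]\subset D_j$. We split the other vertices of the ball into two classes.

The first class consists of those for which $X^x$ has $T_L>N$. By Lemma \ref{L:loops} and
\eqref{e:BJup}, their expected number is at most $b(n+1)N^{-1}\bE V_n\le C2^{-j/4}n^2$.

On $F$, each remaining $x$ satisfies $X^x_u=S_t$ and $X^x[0,u]\not\subset D_j$ for some
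$t,u\le N$. Since $X^x$ is a simple random walk independent of $S$, time reversal bounds the
expected number of such $x$ by
\[
 \sum_{t,u\le N}\bP\big(S[t,t+u]\not\subset D_j\big)\le CN^3R_j^{-2}+CNR_{j-1}^2\le C2^{-j/4}n^2 .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lil}]
Moving the centre of the ball within a component does not change the two limits in
\eqref{e:lil}, so they are invariants of the component. By the indistinguishability theorem of
Hutchcroft and Nachmias \cite{HN}, an automorphism-invariant measurable property of subgraphs
a.s.\ holds either for all components of $\sU$ or for none. Hence the limits are a.s.\ the same
for all components. They are then translation invariant functions of $\sU$. Since $\sU$ has a
trivial tail \cite{BLPS}, it is ergodic, and the limits are a.s.\ equal to constants
$\gamma_\pm\in[0,\infty]$.

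Theorem \ref{T:main} and \eqref{e:BJup}, the Borel--Cantelli lemma along $n=2^j$, and the
monotonicity of $V_n$ give $\gamma_->0$ and $\gamma_+<\infty$.

We next prove $\gamma_-<\infty$. By Theorem \ref{T:thin}, if $C_2$ is large and
$\lam_j=C_2/\log j$, then $\{V_{n_j}\le\lam_jn_j^2\}$ is $(n_j,1/j)$-attainable for all large
$j$. Let $g_j$ be the corresponding function. Put $E_j=\{W_j\le(\lam_j+1/j)n_j^2\}$, and let
$\sG_j$ be generated by $L[0,n_{j+1}]$ and the stacks in $Q_{R_j}$. Then $E_j\in\sG_j$. The
stacks in $Q_{R_{j-1}}$ are independent of the pair formed by $L$ and the stacks in $D_j$.
Therefore
\[
 \bP(E_j\mid\sG_{j-1})=\bP\big(E_j\mid L[0,n_j]\big)\ge\frac{g_j}j-\bP\big(\mathcal B_j\mid L[0,n_j]\big).
\]
By Lemma \ref{L:local}, the subtracted terms are a.s.\ summable. The ratios
$(\sum_{j\le M}g_j/j)/(\sum_{j\le M}1/j)$, with sums over large $j$, lie in $[0,1]$ and have
mean at least $1/2$. By bounded convergence they cannot tend to $0$ a.s., so
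$\sum_jg_j/j=\infty$ with positive probability.

By L\'evy's conditional Borel--Cantelli lemma, infinitely many $E_j$ occur with positive
probability. Only finitely many $\mathcal B_j$ occur a.s., and $\log\log n_j\sim2\log j$. Hence
$\gamma_-\le2C_2$.

Finally, take $\lam_j=c_2\log j$ with $c_2$ small, and $E_j=\{W_j\ge(\lam_j-1/j)n_j^2\}$. The
same argument, with Theorem \ref{T:fat} in place of Theorem \ref{T:thin}, gives
$\gamma_+\ge c_2/2$.
\end{proof}

\begin{remark}
Our arguments do not identify $\gamma_\pm$ or the best constants in \eqref{e:main}, and the
range $\lam\le n^{1/30}$ in Theorem \ref{T:fat} has not been optimized. We have not considered
the volume of the component inside a Euclidean box, which is also estimated in \cite{BJ}.
\end{remark}

\end{document}
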